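# Global solutions and partial regularity for the three-dimensional Blackstock equation with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirichlet problem for the Blackstock equation in three dimensions when the parameter of nonlinearity satisfies $B/A>2$, as it does in water and soft tissue. For every positive sound diffusivity and for initial data of any size, subject only to nonnegativity of the initial squared sound speed, we construct a global solution of finite energy. On each time interval $[0,T]$ it is a strong solution outside a relatively closed subset of the spatial domain which has zero Newtonian capacity, and hence Hausdorff dimension at most one. The proof rests on a conservation law, an energy estimate that runs backward in time, and a descent through scales.

## 1. Introduction

This paper develops a large-data theory for the Blackstock equation [3]
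$$
\psi_{tt}-(c^2+B/A\,\psi_t)\Delta\psi-b\Delta\psi_t=2\nabla\psi\cdot\nabla\psi_t \tag{1.1}
$$
in three space dimensions. The unknown $\psi$ is the velocity potential. The constants $c$, $b$ and $B/A$ are the sound speed, the sound diffusivity and the parameter of nonlinearity.

The model is used for focused ultrasound in liquids and tissue, where $B/A$ typically lies between 5 and 12 [10]. In these applications the amplitude is large compared with the damping, so wave fronts steepen and converge. Small-data theorems do not reach this regime.

Fritz, Nikolić and Wohlmuth [9] proved global well-posedness and exponential decay for small data in $H^3\times H^2$ and large $b$. Nikolić and Said-Houari [18] treated small data in $H^2\times H^1$ and remarked that large solutions might blow up. A version with nonlocal damping is studied in [11]. For the Kuznetsov and Westervelt equations, the global theory from [17] to the recent work [5] also requires small data, while [8] concerns weak solutions of a Westervelt system with a cutoff. Blow-up is known for the Jordan–Moore–Gibson–Thompson equation [19]. We know of no published large-data global existence theorem for (1.1) in three dimensions.

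Our main result, Theorem 2, is a counterpart for (1.1) of the theorems of Leray [15], Scheffer [20] and Caffarelli, Kohn and Nirenberg [6]. Let $B/A>2$ and $b>0$, and take any data in the class of [9] with $c^2+B/A\,\psi_t\ge0$ at time zero. Then there is a global solution that satisfies an energy inequality and extends the local strong solution. The interior points that become singular at some time in $[0,T]$ form a relatively closed set of capacity zero. We do not decide whether this set can be nonempty.

The method of [6] meets two obstacles here. First, the equation does not smooth $\psi$, so regularity at a point depends on the entire past near that point. Second, the energy and its dissipation give no apparent bound on the energy flux. We use instead that $\psi$ is increasing in time once a linear function of $t$ is added. This leads to an estimate of the past by the *final* energy, with an exponential weight (Proposition 2). Trudinger's inequality [21] removes the weight on suitable two-dimensional spheres.

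Several ingredients have precedents. Exponential weights are classical for equations with quadratic gradient terms [12], and ours also resembles Alinhac's ghost weight [1]. Testing with truncations follows Boccardo and Gallouët [4]. Sublinear entropies are used in chemotaxis [14], and for $B/A=2$ equation (1.1) is a form of a chemotaxis model studied in [16].

Section 2 states the problem and the tools we need. Section 3 treats a truncated equation. Section 4 proves a local regularity criterion that is uniform in the truncation. Section 5 contains the main theorem.

## 2. Problem setting

### 2.1. The initial-boundary value problem

Let $\Omega\subset\mathbb R^3$ be a bounded $C^{2,1}$ domain. Put $a=B/A$ and $k=a/c^2$. We study
$$
\begin{cases}
\psi_{tt}-c^2(1+k\psi_t)\Delta\psi-b\Delta\psi_t=2\nabla\psi\cdot\nabla\psi_t&\text{in }\Omega\times(0,\infty),\\
\psi=0&\text{on }\partial\Omega\times(0,\infty),\\
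(\psi,\psi_t)=(\psi_0,\psi_1)&\text{at }t=0,
\end{cases}\tag{2.1}
$$
under the standing assumptions
$$
b,c>0,\qquad a>2,\qquad \psi_0\in H^1_0\cap H^3,\qquad \psi_1\in H^1_0\cap H^2,\qquad 1+k\psi_1\ge0. \tag{2.2}
$$
With the parameters for water used in [9], the last condition asks only that the initial acoustic pressure be at least $-450$ MPa.

Fix $q=10/3$. We call a solution *strong* on $D\times[t_0,t_1]$ if
$$
\psi\in C([t_0,t_1];W^{2,q}(D)),\qquad \psi_t\in W^{2,1}_q(D\times(t_0,t_1)),
$$
and the equation holds almost everywhere. Then $\psi_t$ and $\nabla\psi$ are Hölder continuous. The solutions of [9] are strong in this sense, because $L^\infty L^2\cap L^2H^1\subset L^qL^q$.

### 2.2. A conservation law

Set
$$
\theta_*=\frac1{kb^2},\qquad u(x,t)=\frac1b\,\psi\Big(x,\frac tb\Big)+\theta_*t,\qquad \theta=u_t=\theta_*(1+k\psi_t).
$$
The equation becomes $\theta_t=\Delta\theta+2\nabla u\cdot\nabla\theta+a\theta\Delta u$. With $m=(a-2)/2>0$, this is the case $\Gamma(\theta)=a\theta$ of
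$$
E_t=\operatorname{div}\big(\nabla\theta+\Gamma(\theta)\nabla u\big),\qquad E:=\theta+m|\nabla u|^2 . \tag{2.3}
$$
An equivalent form of (2.3) is
$$
\theta_t=\Delta\theta+(\Gamma'(\theta)-2m)\nabla u\cdot\nabla\theta+\Gamma(\theta)\Delta u. \tag{2.4}
$$

A *regular solution* is a strong solution $u$ of (2.3) with $\theta\ge0$, for some smooth $\Gamma$ satisfying
$$
0\le\Gamma(s)\le as\qquad(s\ge0).
$$
This class is invariant under $u\mapsto u(x_0+rx,t_0+r^2t)$, which replaces $\Gamma(s)$ by $r^2\Gamma(s/r^2)$.

Integrating (2.3) from $t_0$ to $t$ gives
$$
E(t)-\Delta\varphi=E(t_0)+\operatorname{div}F,\qquad \varphi:=u(t)-u(t_0)\ge0,\qquad F:=\int_{t_0}^t\Gamma(\theta)\nabla u\,ds. \tag{2.5}
$$

### 2.3. Notation

We write $B_r=B_r(0)$, and $\langle f\rangle_D$ is the mean of $f$ over $D$. The symbol $\lesssim$ hides a constant depending only on $a$, unless stated otherwise. In particular, such constants are independent of $\Gamma$ and of the length of the time interval. By $\varrho_\sigma$ we denote a standard nonnegative radial mollifier in $x$, supported in $B_\sigma$. A set is *polar* if it has zero Newtonian capacity.

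### 2.4. Theoretical preliminaries

We use maximal $L^p$-regularity for the heat equation and the following standard facts.

**(P1) Interpolation.** Let $\chi\equiv1$ or $0\le\chi\in C_c^\infty(\Omega)$. If $|f|\le K$ on $\operatorname{supp}\chi$, then
$$
\|\chi\nabla f\|_{L^{2q}}^2\le C_{K,\chi,\Omega}\big(1+\|\chi^2f\|_{W^{2,q}}\big).
$$
For $\chi\equiv1$ this is the Gagliardo–Nirenberg inequality. Otherwise it follows by integrating by parts in $\int\chi^{2q}|\nabla f|^{2q-2}\nabla f\cdot\nabla f$.

**(P2) Maximum principle** [2, 12]. Let $v\in W^{2,1}_q$ solve $v_t=\Delta v+\beta\cdot\nabla v+Vv$, with $\beta\in L^\infty$ and $V\in L^\infty L^q$. If $v\ge0$ initially and $v>0$ on the lateral boundary, then $v>0$ for positive times.

**(P3) Local boundedness** [2], [12, Ch. III]. Let $v\ge0$ be a bounded weak solution of $v_t=\operatorname{div}(\nabla v+v\beta_1)+\beta_2\cdot\nabla v$ on $B_1\times[0,\tau]$, where $\tau\le2$ and $\|\beta_i\|_{L^\infty L^6}\le K$. Then
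$$
\sup_{B_{3/4}\times[0,\tau]}v\le C_K\Big(\sup_{B_1}v(0)+\int_0^\tau\!\!\int_{B_1}v\Big).
$$
If $\tau\ge1$, the same bound holds on $B_{3/4}\times[1,\tau]$ without the term $\sup v(0)$. The usual absorption argument allows the $L^1$ norm here in place of the $L^2$ norm.

**(P4) Interior estimate.** If $v_t-\Delta v=f$ on $B_R\times(t_0,t_1)$ and $v(t_0)=0$, then for $R'<R$
$$
\sup_{B_{R'}\times[t_0,t_1]}(|v|+|\nabla v|)\le C_{R,R'}\big(\sup_t\|v(t)\|_{L^1(B_R)}+\|f\|_{L^\infty}\big).
$$

**(P5) Trudinger's inequality** [21]. If $\|f\|_{H^1(\partial B_r)}\le K$, then $\int_{\partial B_r}\exp(c_0f^2/K^2)\le C$. The positive constants $c_0$ and $C$ are uniform for $r$ in compact subsets of $(0,\infty)$.

**(P6) Polar sets** [7, Ch. 4], [13]. Polar sets have Hausdorff dimension at most one. If $f\in H^1(\Omega)$ and $\nu$ is a nonnegative Radon measure on $\Omega$, then outside a polar set
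$$
\limsup_{r\to0}\langle|f|\rangle_{B_r(x)}<\infty,\qquad \lim_{r\to0}r^{-1}\nu(\overline{B_r(x)})=0.
$$
The second property holds wherever the local Newtonian potential of $\nu$ is finite.

## 3. Results for the truncated Blackstock equation

### 3.1. Global well-posedness

Choose a smooth $\xi$ with $\xi=1$ on $(-\infty,1]$, $0<\xi\le1$ on $(1,2)$ and $\xi=0$ on $[2,\infty)$. For integers $n\ge\sup\theta(0)$, put $\Gamma_n(s)=as\,\xi(s/n)$. The *truncated problem* is (2.3) with $\Gamma=\Gamma_n$ and the data inherited from (2.1). In particular, $\theta=\theta_*$ on $\partial\Omega$.

**Proposition 1.** *The truncated problem has a unique global strong solution $u_n$, and $0\le\theta_n\le2n$. Moreover:*

*(i) Let $\chi$ be as in (P1). If $\theta_n\le K$ on $\operatorname{supp}\chi\times[0,T]$, then*
$$
\|\chi^2\theta_n\|_{W^{2,1}_q(\Omega\times(0,T))}+\sup_{t\le T}\|\chi^2u_n(t)\|_{W^{2,q}}\le C,
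$$
*where $C$ depends on $K$, $T$, $\chi$ and the data, but not on $n$.*

*(ii) Let $H(s)=s-1-\frac a2(s^{2/a}-1)$. For all $t\ge0$,*
$$
\Big[\int_\Omega\theta_*H\Big(\frac{\theta_n}{\theta_*}\Big)+m|\nabla u_n|^2\Big]_0^t+a(a-2)\theta_*\int_0^t\!\!\int_\Omega\Big|\nabla\Big(\frac{\min(\theta_n,n)}{\theta_*}\Big)^{1/a}\Big|^2\le0. \tag{3.1}
$$

*Proof.* We drop the index $n$.

**Local existence.** We have $H^3\subset W^{2,q}$ and $H^2\subset W^{2-2/q,q}$, and the latter is the trace space of $W^{2,1}_q$. Write $u=u(0)+\int_0^t\theta$. The last two terms of (2.4) then define a map from $W^{2,1}_q$ to $L^\infty L^q$ that is Lipschitz on bounded sets. Maximal regularity and a contraction argument give a unique maximal strong solution. It can be continued as long as its $W^{2,1}_q$ norm stays bounded. This step also applies to $\Gamma(s)=as$.

Since $\Gamma(0)=\Gamma(2n)=0$, both $\theta$ and $2n-\theta$ solve equations covered by (P2). Hence $0<\theta<2n$ for $t>0$.

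**Proof of (i) and global existence.** Let $v=\chi^2(\theta-\theta_*)$. The derivatives $\Gamma_n'$ are bounded uniformly in $n$, and $u$ is bounded on $\operatorname{supp}\chi\times[0,T]$. By (2.4) and (P1), for every $\varepsilon>0$,
$$
\begin{aligned}
\|v_t-\Delta v\|_{L^q}&\le C\big(\|\chi\nabla u\|_{L^{2q}}\|\chi\nabla\theta\|_{L^{2q}}+\|\chi^2\Delta u\|_{L^q}+\|\chi\nabla\theta\|_{L^q}+1\big)\\
&\le\varepsilon\|v\|_{W^{2,q}}+C_\varepsilon\big(1+\|\chi^2u\|_{W^{2,q}}\big).
\end{aligned}
$$
Maximal regularity and $u_t=\theta$ now give
$$
\|v\|^q_{W^{2,1}_q(\Omega\times(0,t))}+\|\chi^2u(t)\|_{W^{2,q}}^q\le C+C\int_0^t\|\chi^2u\|_{W^{2,q}}^q\,ds.
$$
Gronwall's inequality proves (i). The choice $\chi\equiv1$, $K=2n$ shows that the solution is global.

**Proof of (ii).** Define $h(s)=\exp\big(-2m\int_{\theta_*}^s dr/\Gamma(r)\big)$ on $(0,2n)$, so that $\Gamma h'=-2mh$. Multiply (2.3) by $1-h(\theta)$, which vanishes on $\partial\Omega$. The terms containing $h\nabla u\cdot\nabla\theta$ cancel. For $t>0$ we obtain
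$$
\frac d{dt}\int_\Omega\Big(\int_{\theta_*}^\theta(1-h)\,ds+m|\nabla u|^2\Big)=\int_\Omega h'(\theta)|\nabla\theta|^2 .
$$
We have $h'\le0$, and $h(s)\le(s/\theta_*)^{2/a-1}$ with equality for $s\le n$. Integrating from $\tau$ to $t$ and letting $\tau\to0$ gives (3.1). ∎

### 3.2. A backward energy estimate

Let $u$ be a regular solution on a time interval $[t_0,t_1]$, and let $\lambda\ge4a$. Define
$$
\omega(t)=e^{\lambda(u(t)-u(t_1))}\le1,\qquad \mu=\int_{t_0}^{t_1}\omega\,\theta|\nabla u|^2\,dt,\qquad \Phi=u(t_1)-u(t_0). \tag{3.2}
$$
Since $\theta=u_t$, at every point we have $\int\omega\theta\,dt\le1/\lambda$ and $\int\omega^{-1}\theta\,dt\le\Phi e^{\lambda\Phi}$. By the Cauchy–Schwarz inequality, the flux in (2.5) therefore satisfies
$$
|F(t)|^2\le a^2\,\Phi e^{\lambda\Phi}\mu\qquad(t_0\le t\le t_1). \tag{3.3}
$$

**Proposition 2.** *Every regular solution on $B_1\times[t_0,t_1]$ satisfies, with a constant independent of $\lambda\ge4a$,*
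$$
\sup_t\int_{B_{3/4}}\omega|\nabla u|^2+\lambda\int_{B_{3/4}}\mu\lesssim\int_{B_1}E(t_1)+\lambda^{-2}. \tag{3.4}
$$

*Proof.* Put $J=\nabla\theta+\Gamma(\theta)\nabla u$. From (2.3) and $\nabla u_t=\nabla\theta$ we get
$$
\partial_t\Big[\big(E+\tfrac\lambda2|\nabla u|^2\big)e^{\lambda u}\Big]=\operatorname{div}(e^{\lambda u}J)+\lambda e^{\lambda u}\Big[\theta E+\big(\tfrac\lambda2\theta-\Gamma(\theta)\big)|\nabla u|^2\Big].
$$
The last bracket is at least $\frac\lambda4\theta|\nabla u|^2$.

Take $0\le\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$, and test with $\chi^2e^{-\lambda u(t_1)}$. The gradient of this function is $\chi e^{-\lambda u(t_1)}V$, where
$$
V=2\nabla\chi-\lambda\chi\nabla u(t_1)
$$
does not depend on time. Also $\omega J=\partial_t(\omega\nabla u)+(\Gamma(\theta)-\lambda\theta)\omega\nabla u$. Hence, for any $s\in[t_0,t_1]$,
$$
\frac{\lambda^2}4\int_s^{t_1}\!\!\int\chi^2\omega\theta|\nabla u|^2\le\Big[\int\omega\Big(\chi^2\big(E+\tfrac\lambda2|\nabla u|^2\big)+\chi\nabla u\cdot V\Big)\Big]_s^{t_1}+\lambda\int_s^{t_1}\!\!\int\chi\omega\theta|\nabla u||V| .
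$$
By Young's inequality and $\int\omega\theta\,dt\le1/\lambda$, the last term is at most half the left side plus $\frac2\lambda\int|V|^2$. The contribution of time $s$ to the right side is at most
$$
-\frac\lambda4\int\chi^2\omega(s)|\nabla u(s)|^2+\frac1\lambda\int|V|^2 .
$$
The contribution of time $t_1$ is $\lesssim\lambda\int\chi^2E(t_1)+\lambda^{-1}\int|V|^2$. Finally, $\int|V|^2\lesssim1+\lambda^2\int\chi^2E(t_1)$. Dividing by $\lambda$ proves (3.4). ∎

## 4. Local regularity

All solutions in this section are regular. We measure their local size by the scale-invariant quantity
$$
N(x,r;t)=r^2\sup_{B_r(x)}\theta(t)+r^{1/2}\|\nabla u(t)\|_{L^6(B_r(x))}.
$$
It is continuous in $t$, and
$$
N(y,\rho;t)\le(\rho/r)^{1/2}N(x,r;t)\qquad\text{if }B_\rho(y)\subset B_r(x). \tag{4.1}
$$

### 4.1. An estimate under an a priori bound

**Lemma 1.** *There is $C_1\ge1$ such that, if $N(x,r;\cdot)\le1$ on $[t_0,t_1]$, then*
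$$
N(x,r/2;t)\le C_1\Big(N(x,r;t_0)+r^{-3}\int_{B_r(x)}\big(u(t_1)-u(t_0)\big)\Big)\qquad(t_0\le t\le t_1).
$$

*Proof.* By scaling, take $x=0$, $r=1$ and $t_0=0$. Let $X$ denote the bracket on the right. Put $I_j=[j,j+1]\cap[0,t_1]$ and $M_j=\sup_{B_{3/4}\times I_j}\theta$. We apply (P3) to
$$
\theta_t=\operatorname{div}(\nabla\theta+\Gamma(\theta)\nabla u)-2m\nabla u\cdot\nabla\theta
$$
on $I_0$ and on each $I_{j-1}\cup I_j$. Summing gives $\sum_jM_j\lesssim X$.

Now let $v=\chi\theta$, where $\chi\in C_c^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. On $\mathbb R^3\times I_j$,
$$
v_t-\Delta v=-2m\nabla u\cdot\nabla v+\operatorname{div}f_1+f_2,\qquad \|f_1\|_{L^\infty L^6}+\|f_2\|_{L^\infty L^6}+\|v(j)\|_{L^6}\lesssim M_j .
$$
We use Duhamel's formula, maximal regularity for the term $\operatorname{div}f_1$, and the bounds $\|\nabla e^{t\Delta}\|_{L^6\to L^6}\lesssim t^{-1/2}$ and $\|\nabla e^{t\Delta}\|_{L^3\to L^6}\lesssim t^{-3/4}$. For $y(t)=\|\nabla v(t)\|_{L^6}$ they yield
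$$
y(t)\le f(t)+C\int_j^t(t-s)^{-3/4}y(s)\,ds,\qquad\int_{I_j}f\lesssim M_j .
$$
Multiply by $e^{-\Lambda(t-j)}$ with $\Lambda$ a large constant, integrate, and absorb the last term. This gives $\int_{I_j}y\lesssim M_j$. Consequently
$$
\|\nabla u(t)-\nabla u(0)\|_{L^6(B_{1/2})}\le\int_0^{t_1}y\lesssim X. \qquad∎
$$

### 4.2. Comparison with the heat equation

We want to remove the a priori bound from Lemma 1. Call a cylinder $B_r(x)\times[t_0,t_1]$ *$\eta$-quiet* if
$$
N(x,r;t_0)\le\eta,\qquad\sup_t\,r^{-1}\!\int_{B_r(x)}E(t)\le\eta,\qquad r^{-3}\!\int_{B_r(x)}\big(u(t_1)-u(t_0)\big)\le\eta .
$$
There is no restriction on $t_1-t_0$.

**Lemma 2.** *There is $C_2\ge1$ with the following property. Given $\rho_0\in(0,1/8)$, let $\eta$ be sufficiently small in terms of $\rho_0$, and let $B_1\times[t_0,t_1]$ be $\eta$-quiet. Then for each $x\in B_{1/8}$ there is a nondecreasing function $w_x:[t_0,t_1]\to[0,C_2\eta]$ such that*
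$$
\rho^{-1}\!\int_{B_\rho(x)}E(t)\le C_2\rho\eta,\qquad\rho^{-3}\!\int_{B_\rho(x)}\big(u(t)-u(s)\big)\le w_x(t)-w_x(s)+C_2\rho\eta \tag{4.2}
$$
*whenever $\rho_0\le\rho\le1/8$ and $t_0\le s\le t\le t_1$.*

*Proof.* Fix $t$, and let $\varphi$ and $F$ be as in (2.5). On $B_1$ we have
$$
\|\varphi\|_{L^1}\le\eta,\qquad\|\varphi\|_{H^1}\lesssim\eta^{1/2},\qquad\|\varphi\|_{L^2}\le\|\varphi\|_{L^1}^{2/5}\|\varphi\|_{L^6}^{3/5}\lesssim\eta^{7/10}.
$$
Set $\ell=\eta^{2/5}$. Applying (3.3) and (3.4) on $[t_0,t]$ with $\lambda=1/\ell$ gives
$$
|F|^2\lesssim\varphi e^{\varphi/\ell}\mu,\qquad\int_{B_{3/4}}\mu\lesssim\ell\eta+\ell^3\lesssim\eta^{6/5}. \tag{4.3}
$$

**Choice of spheres.** There is a set $R\subset(5/8,3/4)$ with $|R|\ge1/16$ such that $\|\varphi\|_{H^1(\partial B_r)}^2\lesssim\eta$ for $r\in R$. Let $\Sigma=\{y:|y|\in R\}$. By (P5), $\int_\Sigma\exp(c_1\varphi^2/\eta)\lesssim1$ for some $c_1>0$.

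Where $\varphi>\ell$, we have $\varphi^2/\eta\ge\eta^{-1/5}\varphi/\ell$. For small $\eta$ it follows that $(1+\varphi)e^{\varphi/\ell}\le\eta^4\exp(c_1\varphi^2/\eta)$ on this set. The Cauchy–Schwarz inequality and (4.3) give
$$
\int_{\Sigma\cap\{\varphi>\ell\}}\big(|\nabla\varphi|+|F|\big)\lesssim\eta^2. \tag{4.4}
$$

**An improved energy bound.** Let $\chi(y)=|R\cap(|y|,\infty)|/|R|$. Then $\chi=1$ on $B_{5/8}$, $\chi=0$ outside $B_{3/4}$, and $|\nabla\chi|\le16\cdot\mathbf 1_\Sigma$. Define
$$
\zeta(s)=\min\big((s-\ell)_+/\ell,\,1\big),\qquad g(s)=\min(s,2\ell)+\zeta(s).
$$
Test (2.5) with $\chi g(\varphi)$ and use Young's inequality:
$$
\int\chi\Big(gE(t)+\tfrac12g'|\nabla\varphi|^2\Big)\le\int\chi gE(t_0)+\tfrac12\int\chi g'|F|^2+16\int_\Sigma g\,(|\nabla\varphi|+|F|).
$$
We bound the three terms on the right.

- We have $\theta(t_0)\le\eta$, $\|\nabla u(t_0)\|_{L^2}\lesssim\eta$ and $g\lesssim\min(1,\varphi/\ell)$. So the first term is $\lesssim\eta^2/\ell=\eta^{8/5}$.
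- We have $g'\lesssim\ell^{-1}\mathbf 1_{\{\varphi<2\ell\}}$. By (4.3), $\int_{B_{3/4}}g'|F|^2\lesssim\eta^{6/5}$.
- On $\{\varphi\le\ell\}$ we have $g=\varphi$, so this set contributes $\lesssim\eta^{7/10}\eta^{1/2}$ to the third term. The rest is covered by (4.4).

Thus
$$
\int_{B_{5/8}}\Big(\zeta(\varphi)E(t)+g'(\varphi)\big(|\nabla\varphi|^2+|F|^2\big)\Big)\lesssim\eta^{6/5}. \tag{4.5}
$$
The first term controls $|\nabla u(t)|^2$ on $\{\varphi\ge2\ell\}$, and the second controls $|\nabla\varphi|^2$ on the complement. Together with Sobolev's inequality, this gives
$$
\int_{B_{5/8}}\big(|\nabla u(t)|^2+|\nabla\varphi|^2\big)\lesssim\eta^{6/5},\qquad|B_{5/8}\cap\{\varphi>\ell\}|\lesssim(\eta^{3/5}/\ell)^6=\eta^{6/5}. \tag{4.6}
$$

**The heat equation.** Now take any $\chi\in C^1_c(B_{5/8})$ and test (2.5) with $\chi(1-\zeta(\varphi))$:
$$
\int(1-\zeta)\Big(\chi\big(E(t)-E(t_0)\big)+(\nabla\varphi+F)\cdot\nabla\chi\Big)=\int\chi\zeta'\,\nabla\varphi\cdot(\nabla\varphi+F).
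$$
The right side is controlled by (4.5). By (4.3), $\int_{B_{5/8}}(1-\zeta)|F|\lesssim\eta^{1/2}\eta^{3/5}$. By (4.5) and (4.6), the functions $\zeta\theta(t)$, $\zeta\theta(t_0)$, $\zeta|\nabla\varphi|$, $|\nabla u(t)|^2$ and $|\nabla u(t_0)|^2$ have integrals $\lesssim\eta^{6/5}$ over $B_{5/8}$. Therefore, uniformly in $t$,
$$
\Big|\int\big(\theta(t)-\theta(t_0)\big)\chi+\nabla\varphi\cdot\nabla\chi\Big|\lesssim\eta^{11/10}\|\chi\|_{C^1}. \tag{4.7}
$$

Let $\sigma=\eta^{1/40}$ and $v=\varphi*\varrho_\sigma$. Since $\|\varrho_\sigma\|_{C^1}\lesssim\eta^{-1/10}$ and $\theta(t_0)\le\eta$, estimate (4.7) gives $|v_t-\Delta v|\lesssim\eta$ on $B_{1/2}$. By (P4),
$$
0\le v\lesssim\eta,\qquad|\nabla v|\lesssim\eta\qquad\text{on }B_{3/8}\times[t_0,t_1].
$$
Moreover, $v$ is nondecreasing in time.

**Conclusion.** Let $\chi_\rho$ be a standard cutoff between $B_\rho(x)$ and $B_{2\rho}(x)$. Replacing $\varphi$ by $v$ in an integral against $\chi_\rho$ or $\Delta\chi_\rho$ costs at most $C_{\rho_0}\sigma\|\varphi\|_{L^1}$. This is $o(\eta)$ as $\eta\to0$ with $\rho_0$ fixed. By (4.6) and (4.7),
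$$
\int\chi_\rho E(t)=\int\chi_\rho\theta(t_0)+\int\big(v(\cdot,t)-v(x,t)\big)\Delta\chi_\rho+o(\eta)\lesssim\rho^2\eta+o(\eta).
$$
Similarly,
$$
\int\chi_\rho\big(u(t)-u(s)\big)\lesssim\rho^3\big(v(x,t)-v(x,s)\big)+\rho^4\eta+o(\eta).
$$
Both integrands on the left are nonnegative. So (4.2) holds for small $\eta$, with $w_x$ a fixed multiple of $v(x,\cdot)$. ∎

### 4.3. Descent through scales

**Proposition 3.** *There are $\kappa,\eta\in(0,1)$, depending only on $a$, such that every $\eta$-quiet cylinder $B_r(x)\times[t_0,t_1]$ satisfies $N(x,\kappa r;t)\le\eta$ for all $t\in[t_0,t_1]$.*

*Proof.* Set $\kappa=(4\cdot513\,C_1)^{-2}$. Choose integers $j_0\ge1$ and $P\ge2C_2$ with $C_2\kappa^{j_0}\le1/2$, and put $\rho_0=\kappa^{j_0+2P}$. We take $\eta$ small in terms of $\rho_0$.

Call an $\eta$-quiet cylinder *bad* if the conclusion fails for it. We show that every bad cylinder contains another whose radius is at most $\kappa$ times as large. Iteration then produces arbitrarily small balls on which $N>\eta$ at some time. This is impossible, since $\theta$ and $\nabla u$ are bounded for a regular solution. By scaling, suppose that $B_1\times[t_0,t_1]$ is bad.

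**Concentration at scale $\rho_0$.** We claim that $N(x,\rho_0;t_*)>1$ for some $x\in B_{1/8}$ and some $t_*\in[t_0,t_1]$.

Otherwise Lemma 1 applies on every ball $B_{\rho_0}(x)$ with $x\in B_{1/8}$. A finite covering then gives $N(0,1/8;t)\le C_{\rho_0}\eta\le1$ for all $t$. Applying Lemma 1 again, now on $B_{1/8}$, we get
$$
N(0,1/16;t)\le C_1(1+8^3)\eta=513\,C_1\eta .
$$
By (4.1) and the choice of $\kappa$, this implies $N(0,\kappa;t)\le\eta$ for all $t$. The cylinder would not be bad, so the claim holds.

**A smaller bad cylinder.** For $j_0\le j\le j_0+2P$, (4.1) gives $N(x,\kappa^j;t_0)<\eta$ and $N(x,\kappa^j;t_*)>1$. Let $s_j$ be the first time at which $N(x,\kappa^j;\cdot)=\eta$. By (4.1), the times $s_j$ increase with $j$.

The $P$ intervals $[s_j,s_{j+2}]$ with $j=j_0,j_0+2,\dots,j_0+2P-2$ do not overlap. For one of them,
$$
w_x(s_{j+2})-w_x(s_j)\le C_2\eta/P\le\eta/2 .
$$
By (4.2), the cylinder $B_{\kappa^j}(x)\times[s_j,s_{j+2}]$ is $\eta$-quiet. It is bad, because
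$$
N(x,\kappa^{j+1};s_{j+2})\ge\kappa^{-1/2}N(x,\kappa^{j+2};s_{j+2})=\kappa^{-1/2}\eta>\eta . \qquad∎
$$

### 4.4. A regularity criterion

Quietness involves a supremum over time, which cannot be summed over disjoint balls. We now replace it by a condition on a single measure in space. From here on, $\mu$ and $\Phi$ are given by (3.2) on $[0,T]$ with $\lambda=4a$.

**Lemma 3.** *For all $L,\delta>0$ there are $\rho\in(0,1/4]$ and $\varepsilon\in(0,1)$ such that a regular solution on $B_1\times[0,T]$ with*
$$
\langle\Phi\rangle_{B_1}\le L,\qquad\int_{B_1}\big(E(0)+E(T)+\mu\big)\le\varepsilon
$$
*satisfies $\int_{B_\rho}E(t)\le\delta\rho$ for all $t\in[0,T]$.*

*Proof.* Here $o(1)$ denotes a quantity that tends to zero with $\varepsilon$ for fixed $L$ and $\rho$, uniformly in $t$, $T$ and the solution. We use (2.5) with $t_0=0$, so that $0\le\varphi\le\Phi$. The hypothesis, (3.3) and (3.4) give
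$$
\|\Phi-\langle\Phi\rangle_{B_1}\|^2_{H^1(B_1)}\lesssim\varepsilon,\qquad|F|^2\lesssim e^{2\lambda\Phi}\mu,\qquad\int_{B_{3/4}}e^{-\lambda\Phi}|\nabla\varphi|^2\lesssim1. \tag{4.8}
$$
Let $\zeta=\min(1,(L+2-\Phi)_+)$, a function of $x$ alone. Then $\|\nabla\zeta\|_{L^2}^2+|\{\zeta<1\}|\lesssim\varepsilon$. On $B_{3/4}\cap\{\Phi\le L+2\}$ we have $\|\nabla\varphi\|_{L^2}\le C_L$ and $\|F\|_{L^2}\le C_L\sqrt\varepsilon$.

**Small oscillation.** Identity (2.5) can be written as
$$
\varphi_t+m|\nabla\varphi|^2-\Delta\varphi=\theta(0)-2m\nabla u(0)\cdot\nabla\varphi+\operatorname{div}F .
$$
We use the Cole–Hopf transformation $Z=\zeta(1-e^{-m\varphi})/m$, which takes values in $[0,1/m]$. Test with $\chi\zeta e^{-m\varphi}$, where $\chi\in C_c^1(B_{3/4})$. The terms containing $|\nabla\varphi|^2$ cancel, and every error term contains one of $\theta(0)$, $\nabla u(0)$, $F$ and $\nabla\zeta$. Hence
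$$
\Big|\int Z_t\chi+\nabla Z\cdot\nabla\chi\Big|\le C_L\sqrt\varepsilon\,\|\chi\|_{C^1}.
$$

Let $\sigma=\varepsilon^{1/8}$ and $W=Z*\varrho_\sigma$. Then $|W_t-\Delta W|\le C_L$ on $B_{5/8}$, so (P4) gives $|\nabla W|\le C_L$ on $B_{1/2}$. Also $\|Z-W\|_{L^2(B_{1/2})}\le C_L\sigma$.

On $\{\zeta=1\}$ we have $\varphi=f(Z)$, where $f:\mathbb R\to[0,L+1]$ is a Lipschitz function depending only on $L$ and $m$. With $\gamma(t)=f(W(0,t))$, we conclude that
$$
\int_{B_{2\rho}}\zeta\,|\varphi-\gamma(t)|\le C_L\rho^4+o(1). \tag{4.9}
$$

**Small energy.** Let $R$ be the set of $r\in(\rho,2\rho)$ with $\|\Phi-\langle\Phi\rangle_{B_1}\|_{H^1(\partial B_r)}\le1$, and let $\Sigma=\{y:|y|\in R\}$. By (4.8), $|(\rho,2\rho)\setminus R|\lesssim\varepsilon$. By (P5), $\int_\Sigma e^{2\lambda\Phi}\le C_{L,\rho}$. Hölder's inequality and (4.8) now give
$$
\int_\Sigma|F|+\int_\Sigma(1-\zeta)|\nabla\varphi|+\int_{B_{2\rho}\setminus(B_\rho\cup\Sigma)}\zeta|\nabla\varphi|=o(1). \tag{4.10}
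$$

Let $\chi_\rho$ be a standard radially nonincreasing cutoff between $B_\rho$ and $B_{2\rho}$. Let $\chi$ be the radial Lipschitz function that vanishes outside $B_{2\rho}$ and has $\nabla\chi=\mathbf 1_\Sigma\nabla\chi_\rho$. Then $\chi\ge0$, and $\chi\ge1/2$ on $B_\rho$ for small $\varepsilon$. Testing (2.5) with $\chi$ and using (4.10) and (4.9), we find
$$
\int\chi E(t)=-\int\zeta\nabla\varphi\cdot\nabla\chi_\rho+o(1)=\int\zeta\,(\varphi-\gamma)\Delta\chi_\rho+o(1)\le C_L\rho^2+o(1).
$$
Choose first $\rho$ and then $\varepsilon$. ∎

**Theorem 1 (Local regularity).** *For every $L>0$ there are $\varepsilon,\tau\in(0,1)$, depending only on $L$ and $a$, with the following property. If a regular solution on $B_r(x)\times[0,T]$ satisfies*
$$
\langle u(T)-u(0)\rangle_{B_r(x)}\le L,\qquad N(x,r;0)+\frac1r\int_{B_r(x)}\big(E(T)+\mu\big)\le\varepsilon,
$$
*then $\theta\le(\tau r)^{-2}$ on $B_{\tau r}(x)\times[0,T]$.*

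*Proof.* By scaling, take $x=0$ and $r=1$. Let $\kappa$ and $\eta$ be as in Proposition 3, and put $Q=\lceil10(L+1)/\eta\rceil$. Let $\delta$ be small in terms of $Q$.

Since $\int_{B_1}E(0)\lesssim\varepsilon$, Lemma 3 applies for small $\varepsilon$. It provides $\rho$ with $\sup_t\int_{B_\rho}E\le\delta\rho$. By the first estimate in (4.8), we may also assume that $\langle\Phi\rangle_{B_\rho}\le L+1$.

The function $\bar u(t)=\langle u(t)\rangle_{B_\rho}$ is continuous and nondecreasing. Choose $0=t_0\le\dots\le t_Q=T$ with $\bar u(t_{j+1})-\bar u(t_j)\le\eta/10$, and put $r_j=\kappa^j\rho$. For $j\le Q$ and all $t$, the energy bound and Poincaré's inequality give
$$
r_j^{-1}\int_{B_{r_j}}E(t)\le\kappa^{-Q}\delta,\qquad|\langle u(t)\rangle_{B_{r_j}}-\bar u(t)|\lesssim\kappa^{-3Q}\sqrt\delta .
$$
For small $\delta$, each cylinder $B_{r_j}\times[t_j,t_{j+1}]$ therefore meets the last two conditions of $\eta$-quietness.

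The first condition holds for $j=0$ if $\varepsilon\le\eta$, and Proposition 3 passes it from $j$ to $j+1$. Proposition 3 and (4.1) then give $N(0,r_Q;t)\le\eta$ on all of $[0,T]$. Take $\tau=r_Q$. ∎

## 5. Global existence and partial regularity

We return to the original variables. Write $\vartheta=1+k\psi_t$ and define the energy
$$
\mathcal E[\psi](t)=\int_\Omega\Big(\vartheta-1-\frac a2\big(\vartheta^{2/a}-1\big)+\frac{(a-2)k}2|\nabla\psi|^2\Big)dx .
$$
Its integrand is nonnegative. To leading order at small amplitude, it is a multiple of the acoustic energy density $\psi_t^2+c^2|\nabla\psi|^2$.

**Theorem 2 (Global existence and partial regularity).** *Assume (2.2). Then there is a function $\psi$ with*
$$
\psi\in L^\infty(0,\infty;H_0^1),\qquad\psi_t\in L^\infty(0,\infty;L^1),\qquad\vartheta\ge0,\qquad\vartheta^{1/a}-1\in L^2(0,\infty;H^1_0),
$$
*and there is an increasing family $(S_T)_{T>0}$ of relatively closed subsets of $\Omega$, such that the following hold.*

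*(i) Each $S_T$ has zero Newtonian capacity. In particular, its Hausdorff dimension is at most one.*

*(ii) For every ball $D\Subset\Omega\setminus S_T$, the function $\psi$ is a strong solution of (1.1) on $D\times[0,T]$ with initial data $(\psi_0,\psi_1)$. In particular, the pressure and the velocity are Hölder continuous there.*

*(iii) For every $t\ge0$,*
$$
\mathcal E[\psi](t)+a(a-2)\,b\int_0^t\!\!\int_\Omega|\nabla\vartheta^{1/a}|^2\le\mathcal E[\psi](0).
$$

*(iv) Problem (2.1) has a unique maximal strong solution, defined on an interval $[0,T_{\max})$, and $\psi$ coincides with it on this interval.*

*Proof.* We work in the variables of Section 2.2, with the solutions $u_n$ of Proposition 1.

**Uniform bounds.** Since $H(s)\ge s/2-C$, estimate (3.1) gives $\sup_{n,t}\int_\Omega E_n(t)<\infty$. Thus $u_n-\theta_*t$ is bounded in $L^\infty(0,\infty;H_0^1)$ and uniformly Lipschitz in time with values in $L^1$. Along a subsequence, $u_n\to u$ in $C([0,T];L^2)$ for every $T$, and $u(t)\in H^1$ for every $t$.

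For $T\in\mathbb N$, let $\mu_{n,T}$ be the function $\mu$ associated with $u_n$ on $[0,T]$. By Proposition 2 and scaling, the measures $(E_n(T)+\mu_{n,T})\,dx$ are locally bounded in $\Omega$, uniformly in $n$. After a diagonal extraction, they converge weakly-$*$ to a Radon measure $\nu_T$ for each $T\in\mathbb N$.

**The singular set.** For $T>0$, let $S_T$ be the set of $x\in\Omega$ that have no neighborhood $U$ with
$$
\sup_n\ \sup_{U\times[0,T]}\theta_n<\infty .
$$
These sets are relatively closed and increase with $T$. It is therefore enough to prove (i) for $T\in\mathbb N$.

Let $x$ lie outside the polar set that (P6) associates with $u(T)-u(0)$ and $\nu_T$. There is $L$ such that $\langle u(T)-u(0)\rangle_{B_r(x)}<L$ for all small $r$. Let $\varepsilon$ be given by Theorem 1. Since $\theta(0)$ and $\nabla u(0)$ are bounded, we can fix such an $r$ with $B_r(x)\Subset\Omega$ and
$$
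N(x,r;0)+r^{-1}\nu_T(\overline{B_r(x)})<\varepsilon .
$$
Then $u_n$ satisfies the hypotheses of Theorem 1 for all large $n$. The finitely many remaining $\theta_n$ are bounded, so $x\notin S_T$. This proves (i).

**Passage to the limit.** On compact subsets of $\Omega\setminus S_T$, the functions $\theta_n$ are uniformly bounded up to time $T$. So $\Gamma_n(s)=as$ on their range once $n$ is large. Proposition 1(i) bounds $\theta_n$ in $W^{2,1}_q$ and $u_n$ in $C([0,T];W^{2,q})$, locally in $\Omega\setminus S_T$.

It follows that $\theta_n$ and $\nabla u_n$ converge locally uniformly on $(\Omega\setminus S_T)\times[0,T]$. The other derivatives in (2.4) converge weakly in $L^q_{\mathrm{loc}}$. Passing to the limit in (2.4) proves (ii).

No mass of $\theta_n$ is lost on $S_T$ or at the boundary. Indeed, for measurable $O\subset\Omega$,
$$
\int_0^T\!\!\int_O\theta_n=\int_O\big(u_n(T)-u(0)\big)\le C_T|O|^{1/2}.
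$$
Since $|S_T|=0$, we obtain $\theta_n\to\theta=u_t$ in $L^1(\Omega\times(0,T))$. In particular, $0\le\theta\in L^\infty(0,\infty;L^1)$.

**The energy inequality.** By (3.1), the functions $(\min(\theta_n,n)/\theta_*)^{1/a}-1$ are bounded in $L^2(0,\infty;H_0^1)$. They converge almost everywhere, and hence weakly, to $(\theta/\theta_*)^{1/a}-1$. For each fixed $t$, the functions $\theta_n(t)$ and $\nabla u_n(t)$ converge pointwise outside $S_t$. Fatou's lemma and weak lower semicontinuity allow us to pass to the limit in (3.1). Dividing by $\theta_*$ and undoing the change of variables gives (iii).

**Agreement with the strong solution.** The first step in the proof of Proposition 1 provides the unique maximal strong solution of (2.1). On each compact subinterval of its life span, its time derivative is bounded. For large $n$ it therefore solves the truncated problem there, and it equals $u_n$ by uniqueness. This proves (iv). ∎

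**Corollary.** *Assume (2.2).*

*(a) If $T_{\max}<\infty$, the interior points near which the pressure of the strong solution becomes unbounded as $t\to T_{\max}$ form a polar set.*

*(b) If $\Omega$ is a ball and the data are radial, then the solution of Theorem 2 is strong for all times near every interior point other than the center.*

*Proof.* By (ii) and (iv), the set in (a) is contained in $S_{T_{\max}}$. In (b), uniqueness makes each $u_n$ radial, so $S_T$ is invariant under rotations. A sphere has positive capacity, so $S_T$ contains at most the center. ∎

## 6. Conclusion

For $B/A>2$ and any positive diffusivity, we have constructed global finite-energy solutions of the three-dimensional Blackstock equation from data of any size with $1+k\psi_1\ge0$. Up to any finite time, they are strong solutions outside a polar subset of the domain.

Several questions remain open. We do not know whether $S_T$ can be nonempty. If it is, we assert neither uniqueness after $T_{\max}$ nor that the equation holds in distributions across $S_T$. The regularity result concerns interior points only. Finally, the proof uses that $E$ controls $|\nabla u|^2$, so it does not cover $0<B/A\le2$, the range that includes ideal gases.
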